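\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title{Signed Real Hurwitz numbers without degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give direct proofs of Guidoni's theorems on signed Real Hurwitz numbers. The Real Gromov-Witten sign of a ramified cover is read off from its discriminant, with no degeneration and no gluing theorem. The character formulas follow from Schur's lemma and the fact that an alternating form cannot have rank one.
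\end{abstract}

\tableofcontents

\section{Introduction}

Hurwitz numbers count the covers of a Riemann surface with given branching, and a formula of Frobenius computes them from the characters of the symmetric group $\mathfrak{S}_d$. When the target $X$ carries an anti-holomorphic involution $\sigma$, one can count Real covers instead. In the Real Gromov-Witten theory of Georgieva and Ionel \cite{GI}, such a cover $f$ is a point of an oriented moduli space of dimension zero, so it comes with a sign $s(f)$.

Suppose that $X$ is connected of genus $g$ and that $\sigma$ has no fixed point. Let $B$ be the set of marked points, $\rho_f$ the monodromy of $f$ over $(X\setminus B)/\sigma$, and $\varepsilon$ the sign of permutations. Guidoni \cite[Theorem 3]{Gu} proved that, if all the ramification profiles are even,
\begin{equation}
s(f)=\varepsilon\rho_f(a),
\label{eqMain}
\end{equation}
where $a$ is any cycle dual to the first Stiefel-Whitney class. He also computed the resulting signed counts \cite[Theorems 1 and 2]{Gu}. For a finite group $G$ with real-valued characters and a morphism $\varepsilon:G\to\{\pm1\}$, they are
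\begin{equation}
\mathbb{R}H^\bullet_{g,G,\varepsilon}(\bm c)=\sum_{\rho^T=\rho}\left(SFS(\rho)\frac{\dim\rho}{\#G}\right)^{1-g}\prod_{i=1}^n f_{\bm c_i}(\rho),
\label{eqClosed}
\end{equation}
and for $\mathfrak{S}_d$ the indicator $SFS$ of a symmetric partition $\mu$ is $(-1)^{(d-r(\mu))/2}$. We give new proofs of these three theorems.

The proof of \eqref{eqMain} in \cite{Gu} degenerates the target into $g+1$ Real spheres and a doublet, and follows both signs through the degeneration. For $s(f)$, this requires the comparison of orientations under gluing from \cite{GI2} and the computation over the Real sphere from \cite{GI}. Here all curves stay smooth and fixed. The sign $s(f)$ is defined by means of Serre duality on the source. After pushing forward to $X$, the only part of this definition that still depends on $f$ is the trace form of its function field. Hence $s(f)$ is determined by the discriminant, whose square root has monodromy $\varepsilon\rho_f$. From Real Gromov-Witten theory we use only the definition of the orientation, with its sign conventions for disjoint unions and doublets. The argument also gives the sign of covers with odd profiles, see Theorem \ref{thmSign}.

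Our main tool is the determinant of cohomology \cite{KM}. The idea of comparing orientations of such lines by means of divisors, and of reducing from a bundle to its top exterior power, appears in the work of Cr\'etois \cite{Cr}; the latter reduction also underlies \cite{GZ1}. The link between the discriminant and the sign of the monodromy is classical Galois theory.

For \eqref{eqClosed}, we count as in \cite{FS,Gu}, and the simplification lies in the indicator. It was computed from the Weyl formula in \cite{GI}, and in \cite{Gu} from a case analysis of restrictions to $\ker\varepsilon$ and the character table of the alternating group. Earlier, Marin \cite[\S4.2]{Ma} had found the same sign as the symmetry type of a bilinear form, which he constructed in Young's orthogonal model. We use this form too, but never construct it: one identity for a Young symmetrizer gives its type.

Section \ref{secPrelim} fixes the definitions and Section \ref{secClosed} proves the character formulas. Section \ref{secDet} contains three lemmas on determinant lines, from which \eqref{eqMain} is deduced in Section \ref{secSigns}. These last two sections do not depend on Section \ref{secClosed}.

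\section{Preliminaries}
\label{secPrelim}

\subsection{Real Riemann surfaces}
\label{subsecSurfaces}

Throughout, $X$ is a closed connected Riemann surface of genus $g$, $\sigma$ is an anti-holomorphic involution without fixed point, and $B=\{b_1^\pm,\ldots,b_n^\pm\}$ is a set of $n$ conjugate pairs. A \textit{Real cover} is a ramified cover $f:X'\to X$, unramified outside $B$, with an anti-holomorphic involution of $X'$ lifting $\sigma$. The source may be disconnected. Real covers correspond to finite unramified covers of $X^o_\sigma=(X\setminus B)/\sigma$.

The surface $X^o_\sigma$ is a sphere with $g+1$ cross-caps and $n$ punctures, so
\begin{equation}
\pi_1(X^o_\sigma)=\langle\gamma_0,\ldots,\gamma_g,\delta_1,\ldots,\delta_n\mid\gamma_0^2\cdots\gamma_g^2\,\delta_1\cdots\delta_n=1\rangle .
\label{eqPi}
\end{equation}
Following \cite{Gu}, a class $a\in H_1(X^o_\sigma;\mathbb{Z}/2)$ is \textit{admissible} if its image in Borel-Moore homology is Poincar\'e dual to $w_1(X^o_\sigma)$. A loop reverses the orientation exactly when it crosses the cores of the cross-caps an odd number of times, and the $\delta_i$ span the kernel of the map to Borel-Moore homology. So the admissible classes are
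\begin{equation}
a=\gamma_0+\cdots+\gamma_g+x_1\delta_1+\cdots+x_n\delta_n,\qquad x_i\in\mathbb{Z}/2 .
\label{eqAdm}
\end{equation}

The marking singles out one of them. Choose a smooth function $\varphi:X\to\mathbb{R}$ with $0$ as a regular value, such that $\varphi\circ\sigma=-\varphi$ and $\varphi(b_i^+)>0$ for all $i$. We call $Z=\varphi^{-1}(0)$ the \textit{wall}. Since $\varphi$ is a section of the orientation bundle of $X/\sigma$, the class
\begin{equation}
a_+=[Z/\sigma]
\end{equation}
is admissible. It does not depend on $\varphi$, because the segment between two choices consists of functions that do not vanish on $B$. Let $X^+$ consist of $\{\varphi>0\}$ and one point from each conjugate pair of $Z$, so that $X=X^+\sqcup\sigma(X^+)$.

\subsection{Signed counts}

Let $G$ be a finite group whose characters are real-valued, and $\varepsilon:G\to\{\pm1\}$ a morphism. Every conjugacy class is then stable under inversion. For an irreducible representation $\rho$ and a conjugacy class $c$, put
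\begin{equation}
\rho^T=\rho\otimes\varepsilon,\qquad f_c(\rho)=\frac{\#c\,\chi_\rho(c)}{\dim\rho},\qquad SFS(\rho)=\frac1{\#G}\sum_{\tau\in G}\varepsilon(\tau)\chi_\rho(\tau^2).
\end{equation}
The irreducible representations of $\mathfrak{S}_d$ are identified with the partitions $\mu$ of $d$. For the sign morphism, $\mu^T$ is the transposed partition. We write $r(\mu)$ for the number of diagonal boxes of $\mu$ and $l(\mu)$ for its number of parts.

\begin{definition}[\cite{Gu}]
Let $a$ be an admissible class and $\bm c=(\bm c_1,\ldots,\bm c_n)$ conjugacy classes of $G$. Set
\begin{equation}
\mathbb{R}H^\bullet_{g,G,\varepsilon}(\bm c)=\sum_{[P]}\frac{\varepsilon\rho_P(a)}{\#\mathrm{Aut}(P)},
\end{equation}
where $P$ runs over the principal $G$-bundles on $X^o_\sigma$ whose monodromy $\rho_P$ sends each $\delta_i$ into $\bm c_i$. For $G=\mathfrak{S}_d$, this counts the Real covers with ramification profile $\bm\lambda_i$ over $b_i^\pm$, and is denoted by $\mathbb{R}H^\bullet_{g,d}(\bm\lambda)$.
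\end{definition}

\section{Character formulas}
\label{secClosed}

\subsection{The indicator as a symmetry type}

\begin{lemma}
\label{lemForm}
Let $\rho$ be an irreducible representation of $G$ on $V$. If $\rho^T\neq\rho$, then $SFS(\rho)=0$. Otherwise $SFS(\rho)=\pm1$, and $V$ has a non-degenerate bilinear form $\beta$ with
\begin{equation}
\beta(\tau x,\tau y)=\varepsilon(\tau)\beta(x,y)\quad\text{and}\quad\beta(y,x)=SFS(\rho)\beta(x,y).
\label{eqForm}
\end{equation}
\end{lemma}

\begin{proof}
This is the argument of Frobenius and Schur. The flip of $V\otimes V$, composed with $\tau\otimes\tau$, has trace $\chi_\rho(\tau^2)$. Hence $SFS(\rho)$ is the trace of the flip on the image of the projector $\frac1{\#G}\sum\varepsilon(\tau)\,\tau\otimes\tau$. Dually, it is the trace of the flip on the space of forms satisfying the first equation of \eqref{eqForm}. This space is $\mathrm{Hom}_G(\rho^T,\rho^*)$, and $\rho^*=\rho$. Schur's lemma concludes.
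\end{proof}

\begin{proposition}
\label{propSFS}
If $\mu=\mu^T$ is a partition of $d$, then $SFS(\mu)=(-1)^{(d-r(\mu))/2}$.
\end{proposition}

\begin{proof}
Let $\mathfrak{S}_d$ permute the boxes of $\mu$, and let $w$ be the reflection in the diagonal, a product of $(d-r(\mu))/2$ disjoint transpositions. Let $p$ be the sum of the permutations preserving each row, and $q$ the signed sum of those preserving each column. The Young symmetrizer $pq$ acts on $V=\mathbb{C}\mathfrak{S}_d\,pq$ with image $\mathbb{C}pq$ \cite[\S4.2]{FH}. So $z=pqw$ acts with rank one.

Adjunction for $\beta$ is given by the anti-automorphism $\tau^\dagger=\varepsilon(\tau)\tau^{-1}$. As $w$ exchanges rows and columns, $p^\dagger=wqw$ and $q^\dagger=wpw$. Therefore
\begin{equation}
z^\dagger=\varepsilon(w)\,w\,(wpw)(wqw)=\varepsilon(w)z .
\end{equation}
Thus exchanging $x$ and $y$ multiplies the form $\beta(zx,y)$ by $\varepsilon(w)SFS(\mu)$. This form has rank one, so it is not alternating, and $SFS(\mu)=\varepsilon(w)$.
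\end{proof}

\subsection{The signed Real Hurwitz numbers}

\begin{theorem}[{\cite[Theorems 1 and 2]{Gu}}]
\label{thmClosed}
Formula \eqref{eqClosed} holds for every admissible class. In particular,
\begin{equation}
\mathbb{R}H^\bullet_{g,d}(\bm\lambda)=\sum_{\mu^T=\mu}\left((-1)^{\frac{d-r(\mu)}2}\frac{\dim\mu}{d!}\right)^{1-g}\prod_{i=1}^n f_{\bm\lambda_i}(\mu).
\end{equation}
\end{theorem}

\begin{proof}
Put $\mathfrak{L}=\sum_\tau\varepsilon(\tau)\tau^2$ and identify a conjugacy class with the sum of its elements. By \eqref{eqPi} and \eqref{eqAdm}, the count is the coefficient of the identity in
\begin{equation}
\frac1{\#G}\,\mathfrak{L}^{g+1}\prod_{i=1}^n\varepsilon(\bm c_i)^{x_i}\bm c_i .
\end{equation}
The central elements $\mathfrak{L}$ and $c$ act on $\rho$ by $SFS(\rho)\#G/\dim\rho$ and $f_c(\rho)$. Taking the trace in the regular representation, the count becomes
\begin{equation}
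\sum_\rho SFS(\rho)^{g+1}\left(\frac{\dim\rho}{\#G}\right)^{1-g}\prod_{i=1}^n\varepsilon(\bm c_i)^{x_i}f_{\bm c_i}(\rho).
\end{equation}
By Lemma \ref{lemForm}, only the terms with $\rho^T=\rho$ survive. For them, $SFS(\rho)=\pm1$ and $\varepsilon(c)f_c(\rho)=f_c(\rho)$. This gives \eqref{eqClosed}, and Proposition \ref{propSFS} gives the case of $\mathfrak{S}_d$.
\end{proof}

\section{Orientations of determinant lines}
\label{secDet}

In this section, $Y$ is $X$ or the source of a Real cover. Its wall and its half $Y^+$ are the preimages of $Z$ and $X^+$. All the involutions are denoted by $\sigma$. Unless stated otherwise, bundles, divisors, functions and maps are Real, that is, compatible with $\sigma$. Isomorphisms of real lines are considered up to a positive factor.

\subsection{Meromorphic frames}

The determinant line of a holomorphic bundle $E$ on $Y$ is
\begin{equation}
\Lambda(E)=\det H^0(E)^\sigma\otimes\left(\det H^1(E)^\sigma\right)^* .
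\end{equation}
Let $m:E\to E'$ be holomorphic and invertible outside a finite set, with cokernel $Q$. The long exact sequence gives
\begin{equation}
\Lambda(E')\simeq\Lambda(E)\otimes\det H^0(Q)^\sigma,\qquad H^0(Q)^\sigma=\bigoplus_{y\in Y^+}Q_y .
\label{eqLES}
\end{equation}
We use the standard facts that these isomorphisms are compatible with composition and direct sums, and are continuous in families \cite{KM,Zi}.

The last space in \eqref{eqLES} is complex, hence oriented and of even dimension. We obtain an isomorphism $m_*:\Lambda(E)\to\Lambda(E')$, again compatible with composition and direct sums. It extends, with the same compatibilities, to meromorphic $m$: restrict $m$ to $E(-P)\subseteq E$ for a large divisor $P$. Two properties are visible on \eqref{eqLES}.
\begin{enumerate}[label=(\alph*)]
\item \label{itPush} For a Real cover $f$, the identifications $\Lambda(E)=\Lambda(f_*E)$ preserve $m_*$.
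\item \label{itWall} In a continuous family of holomorphic maps $m_t$, the isomorphism $(m_t)_*$ is continuous while the zeros of $\det m_t$ avoid the wall. It changes sign each time a conjugate pair of simple zeros crosses the wall, because the complex structure of one line $Q_y$ is then replaced by its conjugate.
\end{enumerate}

Let $F_Y$ be the ring of Real meromorphic functions on $Y$, a finite product of fields. For $h\in F_Y^\times$, let $\sgn(h)$ be the sign of $h_*:\Lambda(\cO)\to\Lambda(\cO)$.

\begin{lemma}
\label{lemDet}
A matrix $M\in GL_k(F_Y)$ acts on $\Lambda(\cO^k)$ by $\sgn(\det M)$.
\end{lemma}

\begin{proof}
It is a product of $\mathrm{diag}(\det M,1,\ldots,1)$ and of elementary matrices $1+xE_{ij}$ with $i\neq j$. The latter equal $(1+\frac x2E_{ij})^2$, so they act by $+1$.
\end{proof}

A \textit{smooth} frame $\Psi$ of $E$ also induces an isomorphism $\Psi_*:\Lambda(\cO^k)\to\Lambda(E)$. Write the Cauchy-Riemann operator of $E$ in this frame as $\bar\partial+A$, and transport the orientations along $\bar\partial+tA$, $0\le t\le1$.

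\begin{lemma}
\label{lemFrames}
If a smooth frame $\Psi$ and a meromorphic frame $m$ of $E$ have the same determinant, then $\Psi_*=m_*$.
\end{lemma}

\begin{proof}
As $\det\Psi$ is holomorphic, $A$ is traceless. So the bundle $E_t$ defined by $\bar\partial+tA$ has $\det E_t=\cO$. By Lemma \ref{lemDet}, all its meromorphic frames of determinant $1$ induce the same isomorphism $\iota_t:\Lambda(\cO^k)\to\Lambda(E_t)$. Since $\iota_0=\id$ and $\iota_1=m_*$, it suffices to show that $\iota_t$ is continuous near any $t_0$.

Take a divisor $P$ off the wall, so large that $H^1(E_{t_0}(P))=0$ and that Real sections of $E_{t_0}(P)$ take every value at every point. Singular matrices have real codimension two, so $k$ generic sections are independent along the wall. By the vanishing of $H^1$, they extend to a continuous family $m_t:\cO^k\to E_t(P)$ near $t_0$. Dividing the first section by $\det m_t$ shows that $\iota_t=\sgn(\det m_t)\,(m_t)_*$. Both factors are continuous by \ref{itWall}.
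\end{proof}

\subsection{The discriminant}

Let $f:X'\to X$ be a Real cover of degree $d\ge1$, and $e_1,\ldots,e_d$ a basis of $F_{X'}$ over $F_X$. Its \textit{discriminant} is
\begin{equation}
h=\det M\in F_X^\times,\qquad M=\big(\Tr(e_ie_j)\big)_{i,j},
\label{eqDisc}
\end{equation}
where $\Tr$ is the sum over the fibres of $f$. We rescale $e_1$ so that $h$ is not constant. Call the wall \textit{generic} if it avoids the images of the poles of the $e_i$ and the zeros and critical points of $h$, and if $h|_Z$ is transverse to $\mathbb{R}\subset\mathbb{C}$. A small perturbation of $Z/\sigma$ achieves this, for any finite number of covers at once.

\begin{lemma}
\label{lemDisc}
If the wall is generic, then $\sgn(h)=\varepsilon\rho_f(a_+)$.
\end{lemma}

\begin{proof}
Let $N$ be the number of points of $Z/\sigma$ at which $h$ is real and negative. We show that both sides equal $(-1)^N$.

Let $P$ be the polar divisor of $h$, and consider $(1-t)h+t:\cO\to\cO(P)$ for $0\le t\le1$. Its zeros are the solutions of $h=-t/(1-t)\in[-\infty,0]$. They cross the wall exactly at those $N$ pairs, where they are simple. By \ref{itWall}, $\sgn(h)=(-1)^N\sgn(1)=(-1)^N$.

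For $x\in Z$, an ordering $y_1,\ldots,y_d$ of $f^{-1}(x)$ gives a square root $\Delta=\det(e_i(y_j))$ of $h(x)$, and reordering multiplies $\Delta$ by the sign of the permutation. Where $h(x)$ is not negative, select the orderings with $\mathrm{Re}\,\Delta>0$. This choice is invariant under $\sigma$, so it trivializes the local system $\varepsilon\rho_f$ on $Z/\sigma$ away from the $N$ points. It jumps at each of them. Hence $\varepsilon\rho_f(a_+)=(-1)^N$.
\end{proof}

\section{Comparison of the signs}
\label{secSigns}

\subsection{The Real Gromov-Witten sign}

We recall the orientation of \cite[\S2 and Appendix]{GI}, which builds on \cite[\S5]{GZ1}; see also \cite[\S3]{GZ3}. Write $T$ and $K$ for the tangent and canonical bundles, $E^\vee=E^*\otimes K$ and $\cT=T_X(-B)$. When $H^0(E)=0$, Serre duality gives an isomorphism $S_E:\Lambda(E)\to\Lambda(E^\vee)$.

Two kinds of lines have a preferred orientation. The line $\Lambda(E\oplus E)$ is oriented as a square. For a line bundle $\Theta$ without Real structure, the Real bundle $\Theta^\oplus=\Theta\oplus\sigma^*\overline\Theta$ satisfies $H^i(\Theta^\oplus)^\sigma=H^i(\Theta)$, so $\Lambda(\Theta^\oplus)$ has a complex orientation.

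A \textit{twisted orientation} of the target is such a smooth bundle $\Theta$ on $X$, with a Real trivialization of $\det(\cT\oplus\Theta^\oplus)$ up to homotopy. In the absence of fixed points, every trivialization of the determinant comes from a smooth frame, unique up to homotopy. We fix a twisted orientation and such a frame $\Psi$.

Let $f:X'\to X$ be a Real cover, $D$ the reduced divisor $f^{-1}(B)$ and $L=T_{X'}(-D)$. If $\chi(X\setminus B)\ge0$, the source must first be stabilized by extra marked points; we add to $D$ the preimages of two more conjugate pairs, with positive points in $X^+$. In all cases $H^0(L)=0$, and we have the differential $df:L\to f^*\cT$. Define two isomorphisms on $X'$.
\begin{enumerate}[label=(\roman*)]
\item The frame $f^*\Psi$ identifies $\Lambda(\cO)\otimes\Lambda(\cO^2)$ with $\Lambda(f^*\cT)\otimes\Lambda(f^*\Theta^\oplus)$. Remove the two oriented factors and compose with $(df)_*^{-1}$. This gives $u:\Lambda(\cO)\to\Lambda(L)$.
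\item The determinant of $K^2\oplus T\oplus T$ is canonically trivial. A smooth frame of determinant $1$ likewise identifies $\Lambda(\cO)$ with $\Lambda(K^2)$. The inclusion $K^2\subseteq K^2(D)=L^\vee$ then gives $u':\Lambda(\cO)\to\Lambda(L^\vee)$.
\end{enumerate}
The orientation line of the moduli space at $f$ is $\Lambda(f^*\cT)\otimes\det H^1(L)^\sigma$, the second factor coming from the deformations of the marked source. As $f$ is a rigid cover, this line is trivialized by $(df)_*$. On the other hand, it is oriented by identifying each factor with $\Lambda(\cO)$, the first as in (i) and the second through $S_L$ and (ii) \cite[Proposition 5.9]{GZ1}. The sign $s(f)$ compares the two. Thus
\begin{equation}
s(f)=\pm\,\mathrm{sign}\big(u'^{-1}\circ S_L\circ u\big),
\label{eqDefSign}
\end{equation}
where $\pm$ collects sign conventions and depends only on $\chi(X')$ and $\#D$. We need these conventions only through the following two rules.
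\begin{enumerate}[label=(R\arabic*)]
\item \label{R1} \textit{Disjoint unions.} One has $s(f_1\sqcup f_2)=s(f_1)s(f_2)$.
\item \label{R2} \textit{Doublets.} Let $p:C\to X$ be a connected complex cover, unramified outside $B$, with $\ell^-$ points over $\{b_1^-,\ldots,b_n^-\}$. Its doublet $p\sqcup\sigma p:C\sqcup\overline C\to X$ has sign $(-1)^{\deg p\cdot\deg\Theta+\ell^-}$.
\end{enumerate}
See \cite[Remark 2.4 and \S3]{GI} and \cite[Propositions 3.12 and 3.13]{GZ3}. Both rules come from reordering and conjugating bases on smooth sources. Rule \ref{R1} can fail for targets of higher dimension \cite{GZ3}; here the three squares in (i), (ii) and the duality $S_L$ produce four equal reordering signs, which cancel.

\subsection{Pushing forward to the target}

\begin{proposition}
\label{propKey}
The product $\kappa(f)=s(f)\,\varepsilon\rho_f(a_+)$ depends only on the degree $d$ of the Real cover $f:X'\to X$ and on $\chi(X')$.
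\end{proposition}

\begin{proof}
Take two covers with the same $d\geq1$ and $\chi(X')$. Choose a basis $(e_i)$ for each, and a wall generic for both. Let $f$ be either cover, and write $\doteq$ for equality up to a sign which is the same for the two. By Lemma \ref{lemDisc}, we must show that $s(f)\doteq\sgn(h)$.

\medskip
\textit{Step 1: $u$ and $u'$ come from one vector field on $X$.}
Give $\Theta$ a holomorphic structure. Then $\bar\partial\det\Psi=\eta\det\Psi$ for a Real $(0,1)$-form $\eta$, and subtracting $\eta/2$ from $\bar\partial_\Theta$ makes $\det\Psi$ holomorphic. Identify $\cO^2$ with $\cO^\oplus$ by $(x,y)\mapsto(x+\mathrm{i}y,x-\mathrm{i}y)$. A meromorphic section $\theta\ne0$ of $\Theta$ then gives a meromorphic frame $\theta^\oplus$ of $\Theta^\oplus$. Let $v$ be the Real meromorphic vector field for which the frame $(v,\theta^\oplus)$ has determinant $\det\Psi$, and let $\alpha=1/v$ be the dual $1$-form. We use the same letters for the lifts to $X'$.

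On $X'$, Lemma \ref{lemFrames} gives $(f^*\Psi)_*=v_*\otimes\theta^\oplus_*$. The square and complex orientations of $\Lambda(\cO^2)=\Lambda(\cO^\oplus)$ differ by the reordering sign $(-1)^{k(k-1)/2}$, with $k=\chi(X')/2$ \cite[Lemma 3.1]{GZ3}. The map $\theta^\oplus_*$ preserves the complex orientations, except for a factor $-1$ at each zero or pole of $\theta$ outside the positive half, counted with multiplicity: at these points, \eqref{eqLES} uses the conjugate of the complex structure coming from $\Theta$. Their number on $X'$ is $d$ times their number on $X$. Hence $u\doteq v_*$.

Lemma \ref{lemFrames}, applied to the frame $(\alpha^2,v,v)$, also gives $u'=(\alpha^2)_*$. By \eqref{eqDefSign},
\begin{equation}
s(f)\doteq\mathrm{sign}\big(S_L^{-1}\circ(\alpha^3)_*\big),\qquad\alpha^3:L\dashrightarrow L^\vee .
\label{eqStepOne}
\end{equation}

\textit{Step 2: on $X$, the map $\alpha^3$ is the trace form.}
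Let $W=f_*L$. The trace of $1$-forms identifies $f_*(L^\vee)$ with $W^\vee$, and $S_L$ with $S_W$ since it preserves sums of residues. This is duality for a finite map \cite[III, Exercises 6.10 and 7.2]{Ha}. By \ref{itPush}, we can therefore compute \eqref{eqStepOne} on $X$.

Take a large divisor $P$ on $X$, the same for both covers, and put $U=\cO(-P)^{\oplus d}$. The sections $e_1v,\ldots,e_dv$ define a holomorphic injection $m:U\to W$, with transpose $m^\vee:W^\vee\to U^\vee$. The pairing of $\alpha^3e_iv$ with $e_jv$ is $\Tr(e_ie_j)\alpha$. So, with $M$ as in \eqref{eqDisc},
\begin{equation}
m^\vee\circ\alpha^3\circ m=\alpha M:U\dashrightarrow U^\vee .
\label{eqTrace}
\end{equation}
Serre duality makes the exact sequences
\begin{equation}
\begin{gathered}
0\to H^0(W/U)\to H^1(U)\to H^1(W)\to0,\\
0\leftarrow H^0(U^\vee/W^\vee)\leftarrow H^0(U^\vee)\leftarrow H^0(W^\vee)\leftarrow0
\end{gathered}
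\end{equation}
dual to each other, the left-hand terms being paired by the sum of residues. All six dimensions are the same for both covers. On invariant parts, the residue pairing is $2\,\mathrm{Re}\sum_{x\in X^+}\mathrm{Res}_x$. This is the real part of a perfect complex bilinear pairing, so its sign with respect to the orientations \eqref{eqLES} depends only on the dimension. Taking determinants,
\begin{equation}
m^\vee_*\circ S_W\circ m_*\doteq S_U .
\label{eqSerre}
\end{equation}
By \eqref{eqStepOne}, \eqref{eqTrace} and \eqref{eqSerre}, we have $s(f)\doteq\mathrm{sign}(S_U^{-1}\circ\alpha_*\circ M_*)$. The automorphism $S_U^{-1}\circ\alpha_*$ of $\Lambda(U)$ does not involve $f$, and $M_*$ has sign $\sgn(h)$ by Lemma \ref{lemDet}.
\end{proof}

\subsection{The sign of a Real cover}

The canonical twisted orientation of \cite{GI} counts the identity of $X$ positively. With this choice, the last assertion below is \cite[Theorem 3]{Gu}.

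\begin{theorem}
\label{thmSign}
For every twisted orientation and every Real cover $f$ of degree $d$,
\begin{equation}
s(f)=s(\id_X)^d\,\varepsilon\rho_f(a_+).
\end{equation}
In particular, if $s(\id_X)=1$ and all the ramification profiles $\bm\lambda_i$ are even, then $s(f)=\varepsilon\rho_f(a)$ for every admissible class $a$.
\end{theorem}

\begin{proof}
Applying $\varepsilon\rho_f$ to the relation in \eqref{eqPi} shows that $\sum_i(d-l(\bm\lambda_i))$ is an even number $2k$. By the Riemann-Hurwitz formula, $\chi(X')=d\chi(X)-4k$.

If $k>0$, then $n\geq1$. In this case, let $p:C\to X$ be a double cover branched exactly at $b_1^\pm$, and let $f_0$ be its doublet. It has degree $4$, and its source has Euler characteristic $4\chi(X)-4$. By \ref{R2} with $\ell^-=2n-1$, we have $s(f_0)=-1$. A permutation of four letters is odd exactly when it has an odd number of cycles, so $\varepsilon\rho_{f_0}(a_+)=(-1)^N$, where $N$ is the number of circles in $p^{-1}(Z)$. These circles bound the orientable surface $p^{-1}\{\varphi\ge0\}$, whose Euler characteristic $2\chi(\{\varphi\ge0\})-1$ is odd. Thus $N$ is odd and $\kappa(f_0)=1$.

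Now compare the union of $f$ and $4k$ copies of $\id_X$ with the union of $d$ copies of $\id_X$ and $k$ copies of $f_0$. They have the same degree, and their sources have the same Euler characteristic. Since $\kappa$ is multiplicative by \ref{R1}, Proposition \ref{propKey} gives $\kappa(f)=\kappa(\id_X)^d=s(\id_X)^d$.

Finally, if all the profiles are even, then $\varepsilon\rho_f(\delta_i)=1$ for all $i$. By \eqref{eqAdm}, $\varepsilon\rho_f$ then takes the same value on all the admissible classes.
\end{proof}

\end{document}
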